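\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\cid}{CI-dim}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\B}{\mathcal B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Obstructed finite algebras\\ and complete intersection dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that finiteness of complete intersection dimension does not ascend along flat local homomorphisms. In fact, every local ring has a finite flat extension with Gorenstein fibre over which finite CI-dimension implies finite projective dimension. We also show that finite CI-dimension does not lift from hypersurface sections, and that homomorphisms of finite CI-dimension are not closed under composition.
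\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Overview}

The \emph{complete intersection dimension} of Avramov, Gasharov and Peeva \cite{AGP} singles out those modules over a local ring $R$ whose resolutions behave like resolutions over a complete intersection. A module has finite CI-dimension if, after a flat extension of $R$, it has finite projective dimension over some deformation of the ring. Because this asks for the existence of a deformation, the basic change of rings theorems \cite[(1.12), (1.13)]{AGP} transport finiteness in one direction only. It descends along flat local homomorphisms, and it passes from a ring to a hypersurface section. This leaves three questions, each of which has a positive answer for projective or flat dimension.
\begin{itemize}
\item If $R\to S$ is flat and local and $\cid_RM$ is finite, is $\cid_S(S\otimes_RM)$ finite?
\item If $x$ is regular on $R$ and on $M$, and $\cid_{R/xR}(M/xM)$ is finite, is $\cid_RM$ finite?
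\item Does a composite of local homomorphisms of finite CI-dimension have finite CI-dimension?
\end{itemize}
We show that all three answers are negative, in every characteristic.

On the positive side, ascent to the completion is proved in \cite{AGP}, and Sather-Wagstaff \cite{SW} showed that a composite as in the third question has finite Gorenstein dimension. The closest negative results that we know concern quasi-complete intersection ideals. Avramov, Henriques and \c{S}ega \cite{AHS} found such an ideal of infinite CI-dimension, and Kustin and \c{S}ega \cite{KS} proved that every such ideal arises from a pair of nested complete intersection ideals by a Tor-independent base change. Thus finite CI-dimension can be lost under Tor-independent base change. The base change homomorphisms there are not required to be flat.

For flat homomorphisms the failure turns out to be universal. Every local ring $R$ has a finite free local extension $S$, with Gorenstein closed fibre, such that
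$$\cid_S(S\otimes_RM)<\infty\iff\pd_RM<\infty .$$
More generally, given an embedded deformation $Q\to R$, we can choose $S$ so that the modules which keep finite CI-dimension are exactly those of finite projective dimension over $Q$ (Theorem \ref{main}). Ascent holds when the fibre is an unobstructed finite algebra. In particular it holds for extensions of rank at most $3$, while it fails in rank $4$. The other two questions are settled by a Gorenstein ring of dimension one and its artinian quotients (Theorem \ref{comp}).

The argument has two parts. In \S1 we show that a deformation of any flat extension of $R$ yields linear forms on the conormal module of $R$ itself, and that these forms control the cohomology operators. In \S2 we construct finite algebras which admit no such form with a unit value. The mechanism is the associativity obstruction of deformation theory \cite{Ge}. If $xy=0$ in $R$, the rules
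$$a^2=xc,\qquad bc=yu,\qquad ab=0$$
are compatible with associativity, and they cease to be so on any thickening of $R$ in which $xy\ne0$. The results on change of rings are deduced in \S3.

\section{Conormal modules and cohomology operators}

\subsection{Quasi-deformations}
Local rings are commutative and noetherian, and the modules whose homological dimensions we consider are finitely generated. We write $\m_R$ for the maximal ideal of $R$.

A \emph{deformation} is a surjection of local rings $Q\to R$ whose kernel is generated by a regular sequence, possibly empty. It is \emph{embedded} if the sequence lies in $\m_Q^2$. A \emph{quasi-deformation} is a diagram $R\to R'\leftarrow Q'$ consisting of a flat local homomorphism and a deformation. For $M\neq0$ one sets
$$\cid_RM=\inf\{\pd_{Q'}(R'\otimes_RM)-\pd_{Q'}R'\},$$
the infimum being taken over all quasi-deformations. Completing all three rings of a quasi-deformation gives a quasi-deformation and does not change these projective dimensions.

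We recall Eisenbud's operators \cite{E}. Let $R=Q/(f_1,\dots,f_t)$ be a deformation, with residue field $k$, and let $(G,d)$ be a minimal free resolution of an $R$-module $M$. Lift $d$ to matrices $\tilde d$ over $Q$ and write
$$\tilde d^{\,2}=\sum_i f_i\tau_i .$$
The reductions of the $\tau_i$ modulo $\m_Q$ define commuting operators $\chi_i$ of degree $2$ on $\Ext_R(M,k)=\Hom_R(G,k)$, which do not depend on the choice of lifts. We use the following theorem, due to Gulliksen \cite{Gu} in one direction and to Avramov \cite{Av} in the other; see \cite[(4.2)]{AGP}:
\begin{equation}\label{gull}
\pd_QM<\infty\iff \Ext_R(M,k)\text{ is a finite }k[\chi_1,\dots,\chi_t]\text{-module}.
\end{equation}

\subsection{A criterion}
By a \emph{presentation} of a complete local ring $Q$ we mean an isomorphism $Q=P/I$, where $P$ is a power series ring in finitely many variables. Its coefficient ring is a field if the residue characteristic is $0$, and a complete discrete valuation ring with uniformizer $p$ if the residue characteristic is $p>0$. We use the latter even when $pQ=0$, and we do not require $I\subset\m_P^2$.

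Such a ring $P$ is formally smooth over $\mathbb Z$ for its $\m_P$-adic topology. Hence any local homomorphism out of $P$ lifts along any surjection of complete local rings; see \cite[\S\S28--29]{Mat}.

Let $T$ be a local quotient of $P$. We call a $P$-linear map $\phi:I\to T$ \emph{small} if
$$\phi(I\cap\m_P^2)\subset\m_T .$$
This can be tested after composing $\phi$ with any surjection from $T$ onto a local ring.

\begin{lem}\label{crit}
Let $Q=P/I$ be a presentation and $Q\to R$ an embedded deformation. Suppose that every $P$-linear map $I\to R$ is small. Then for every $R$-module $M$,
$$\cid_RM<\infty\iff\pd_QM<\infty .$$
\end{lem}

\begin{proof}
The implication from right to left holds by definition. For the converse, choose $f_1,\dots,f_t\in\m_P^2$ lifting a regular sequence which defines $R$, and put $J=I+(f_1,\dots,f_t)$. Lift the differential of a minimal resolution $G$ of $M$ to matrices $\tilde d$ over $P$. Their entries lie in $\m_P$, so
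\begin{equation}\label{square}
\tilde d^{\,2}=\eta+\sum_i f_i\tau_i ,
\end{equation}
where the entries of $\eta$ lie in $I\cap\m_P^2$. The $\tau_i$ define the operators $\chi_i$ of $Q\to R$.

Let $R\to R'\leftarrow Q'$ be a quasi-deformation such that $M'=R'\otimes_RM$ has finite projective dimension over $Q'$. We may assume that $R'$ and $Q'$ are complete. Let $k'$ be their residue field, and write $R'=Q'/(h)$ for a regular sequence $h=h_1,\dots,h_q$.

Lift the composite $P\to R\to R'$ to a ring homomorphism $\lambda:P\to Q'$. Then $\lambda(J)\subset(h)$, and we obtain $P$-linear maps
$$(\phi_1,\dots,\phi_q):J\longrightarrow (h)/(h)^2\cong (R')^q .$$
Since $R'$ is flat over $R$ and $I\otimes_PR$ is finitely presented,
$$\Hom_P(I,R')=\Hom_P(I,R)\otimes_RR' .$$
Thus $\phi_j|_I$ is an $R'$-linear combination of small maps. It follows that $\phi_j(I\cap\m_P^2)\subset\m_{R'}$.

The matrices $\lambda(\tilde d)$ lift the differential of $R'\otimes_RG$, which is a minimal resolution of $M'$. So the $j$th operator of $Q'\to R'$ is obtained by applying $\phi_j$ to the entries of \eqref{square} and reducing modulo $\m_{R'}$. The term $\eta$ disappears. Therefore this operator acts on
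$$\Ext_{R'}(M',k')=\Ext_R(M,k)\otimes_kk'$$
as $\sum_i\overline{\phi_j(f_i)}\,\chi_i$, where the bar denotes the class in $k'$.

By \eqref{gull} for $Q'\to R'$, the module $\Ext_R(M,k)\otimes_kk'$ is finite over $k'[\chi_1,\dots,\chi_t]$. Hence $\Ext_R(M,k)$ is finite over $k[\chi_1,\dots,\chi_t]$. By \eqref{gull} for $Q\to R$, we get $\pd_QM<\infty$.
\end{proof}

\begin{rem}
A map $I\to Q$ which is not small splits a free summand off the conormal module $I/I^2$. Iyengar \cite{I} showed that such summands give central elements of degree $2$ in the homotopy Lie algebra, and central elements are the obstruction to finite CI-dimension used in \cite{AGP,AHS}. Lemma \ref{crit} works with the summands themselves.
\end{rem}

\section{Obstructed finite algebras}

\subsection{Construction}\label{construction}
Let $Q$ be any local ring, with residue field $k$. A \emph{system of relations} $\rho$ is a finite nonempty list of identities
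\begin{equation}\label{rho}
\sum_{l=1}^{n_i}x_{il}y_{il}=0,\qquad x_{il},y_{il}\in\m_Q,\quad n_i\geq1,\quad 1\le i\le r .
\end{equation}
Let $V$ be the free $Q$-module on symbols $a_i,b_i,u_i,c_{il}$. Define a commutative multiplication with unit on $A=Q\oplus V$ by
\begin{equation}\label{table}
a_i^2=\sum_lx_{il}c_{il},\qquad b_ic_{il}=y_{il}u_i,
\end{equation}
all other products of two basis elements of $V$ being zero. The only triple products of basis elements of $V$ which are not visibly zero are the $(a_i^2)b_i$, and these vanish by \eqref{rho}. So $A$ is associative.

To obtain a Gorenstein fibre we use the standard device of the trivial extension by the dual module, and set
$$S_Q(\rho)=A\ltimes\Hom_Q(A,Q).$$
This is a finite free $Q$-algebra, and its formation commutes with base change in $Q$.

Let $s\in\Hom_Q(A,Q)$ be the projection with kernel $V$. Let $\B$ consist of the given basis of $V$ together with the dual basis, extended by zero on $Q$. Write $v\mapsto v^*$ for the involution of $\B$ which exchanges the two bases. For $v,w\in\B$ put $\langle v,w\rangle=1$ if $w=v^*$, and $\langle v,w\rangle=0$ otherwise. Then $\{1,s\}\cup\B$ is a basis of $S_Q(\rho)$, and the multiplication has the form
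\begin{equation}\label{mult}
vw=\langle v,w\rangle s+\sum_{e\in\B}\gamma_{vw}^e\,e,\qquad sv=s^2=0,\qquad \gamma^e_{vw}\in\m_Q .
\end{equation}
The closed fibre is therefore
$$F=k\oplus k\B\oplus ks,$$
with multiplication given by the nondegenerate form $\langle\ ,\ \rangle$. It is a Gorenstein local ring, and its maximal ideal $\n$ satisfies $\n^2=ks$. In particular $S_Q(\rho)$ is local. Note that $|\B|\geq8$.

\subsection{Linear forms on the equations}
Let $\widehat Q=P/I$ be a presentation. Lift the $x_{il}$, $y_{il}$, and with them the $\gamma^e_{vw}$, to $\m_P$, keeping the same letters. Regard $s$ and the elements of $\B$ as variables, and put $P'=P[[\B,s]]$. The completion of $S_Q(\rho)$ has the presentation $P'/I'$, where $I'$ is generated by $I$ and the elements
$$r_{v,w}=vw-\langle v,w\rangle s-\sum_e\gamma^e_{vw}e,\qquad sv,\qquad s^2\qquad(v,w\in\B).$$
Put $g_i=\sum_lx_{il}y_{il}\in I\cap\m_P^2$. Computing $a_i^2b_i$ in two ways gives the following identity in $P'$:
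\begin{equation}\label{key}
u_i\,g_i=a_i\,r_{a_i,b_i}-b_i\,r_{a_i,a_i}-\sum_lx_{il}\,r_{b_i,c_{il}} .
\end{equation}
This will control a linear form on the equations of the base. The next lemma shows that the remaining equations then take care of themselves.

\begin{lem}\label{fibre}
Let $\phi:I'\to F$ be $P'$-linear. If $\phi(I\cap\m_P^2)\subset\n$, then $\phi$ is small.
\end{lem}

\begin{proof}
Write $\bar\phi:I'\to k$ for the reduction of $\phi$ modulo $\n$. It vanishes on $\m_{P'}I'$. For $v,v',w\in\B$, direct expansion gives
\begin{multline*}
v'r_{v,w}-v\,r_{v',w}+\langle v,w\rangle sv'-\langle v',w\rangle sv\\
+\sum_e\bigl(\gamma^e_{vw}r_{v',e}-\gamma^e_{v'w}r_{v,e}\bigr)=\alpha s+\sum_e\alpha_e\,e .
\end{multline*}
Here $\alpha\in P$, and each $\alpha_e$ is a signed sum of products of two $\gamma$'s, so lies in $\m_P^2$. The left side belongs to $I'$, and $P'/I'$ is free over $P/I$ on $\{1,s\}\cup\B$. Hence $\alpha$ and the $\alpha_e$ belong to $I$.

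Apply $\phi$. The $\gamma$'s annihilate $F$, we have $s\in\n^2$, and $\phi(\alpha_e)\in\n$ by hypothesis. We obtain
\begin{equation}\label{syz}
v'\phi(r_{v,w})-v\,\phi(r_{v',w})+\langle v,w\rangle\phi(sv')-\langle v',w\rangle\phi(sv)\in\n^2 .
\end{equation}

If $w\ne v^*$, choose $v'\notin\{v,w^*\}$. Since $v$ and $v'$ are independent in $\n/\n^2$, \eqref{syz} gives $\bar\phi(r_{v,w})=0$.

Next take $w=v^*$ and any $v'\neq v$. By the case just treated, \eqref{syz} becomes
$$\phi(sv')\equiv-\bar\phi(r_{v,v^*})\,v'\pmod{\n^2}.$$
Thus $\bar\phi(sv')=0$ for all $v'$. Moreover $\bar\phi(r_{v,v^*})$ is a constant $\kappa$ independent of $v$, because for any two elements of $\B$ we can choose $v'$ different from both. Finally, the identity
$$s^2=v^*(sv)-s\,r_{v,v^*}-\sum_e\gamma^e_{vv^*}(se)$$
shows that $s^2\in\m_{P'}I'$.

Now let $H\in I'\cap\m_{P'}^2$. Modulo $\m_{P'}I'$ we can write
$$H\equiv g+\sum_{v,w}\lambda_{vw}r_{v,w}+\sum_v\mu_v\,sv,\qquad g\in I,\quad\lambda_{vw},\mu_v\in P .$$
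The class of $H$ in $\m_{P'}/\m_{P'}^2$ is that of $g-(\sum_v\lambda_{vv^*})s$. As this class is zero, $g\in\m_P^2$ and $\sum_v\lambda_{vv^*}\in\m_P$. Therefore
$$\bar\phi(H)=\bar\phi(g)+\kappa\sum_v\bar\lambda_{vv^*}=0 .\qedhere$$
\end{proof}

Call $\rho$ \emph{full} if the tensors $\sum_lx_{il}\otimes y_{il}$ generate the kernel of the multiplication map $\m_Q\otimes_Q\m_Q\to\m_Q$. Full systems exist because $Q$ is noetherian. If the kernel is zero, the identity $0\cdot0=0$ will do.

\begin{lem}\label{full}
If $\rho$ is full, then every $P'$-linear map $\phi:I'\to F$ is small.
\end{lem}

\begin{proof}
By flatness, $\rho$ remains full over $\widehat Q$. Multiplication in $P$ induces a surjection
$$\m_{\widehat Q}\otimes\m_{\widehat Q}\longrightarrow\m_P^2/\m_PI .$$
The preimage of $(I\cap\m_P^2)/\m_PI$ is the kernel of multiplication into $\m_{\widehat Q}$. Hence
$$I\cap\m_P^2=(g_1,\dots,g_r)+\m_PI .$$

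Applying $\phi$ to \eqref{key} gives $u_i\,\phi(g_i)\in(a_i,b_i)F$. This ideal is spanned by $a_i,b_i,s$, so it does not contain $u_i$. Thus $\phi(g_i)$ is not a unit. It follows that $\phi(I\cap\m_P^2)\subset\n$, and Lemma \ref{fibre} applies.
\end{proof}

\section{Change of rings}

\subsection{Flat extensions}
Let $Q\to R=Q/(f)$ be an embedded deformation. Choose a full system of relations $\rho$ in $Q$, and put
$$\widetilde S=S_Q(\rho),\qquad S=\widetilde S\otimes_QR .$$
Since $\widetilde S$ is free over $Q$, the map $\widetilde S\to S$ is an embedded deformation, and so is its completion. As $F$ is a quotient of $\widehat S$, Lemma \ref{full} shows that every $P'$-linear map $I'\to\widehat S$ is small.

Suppose an $S$-module $N$ has finite CI-dimension. Then so does its completion, and Lemma \ref{crit} gives $\pd_{\widetilde S}N<\infty$. The converse holds by definition. Also, for an $R$-module $M$ we have $S\otimes_RM=\widetilde S\otimes_QM$, and the projective dimension of this module over $\widetilde S$ equals $\pd_QM$. We have proved the following.

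\begin{thm}\label{main}
Let $Q\to R$ be an embedded deformation of local rings. There is a finite free local $Q$-algebra $\widetilde S$, with Gorenstein closed fibre and the same residue field, such that for $S=\widetilde S\otimes_QR$ and every $S$-module $N$,
$$\cid_SN<\infty\iff\pd_{\widetilde S}N<\infty .$$
In particular, for every $R$-module $M$,
$$\cid_S(S\otimes_RM)<\infty\iff\pd_QM<\infty .$$
\end{thm}

The case $Q=R$ reads as follows.

\begin{cor}\label{cor}
Every local ring $R$ has a finite free local extension $S$, with Gorenstein closed fibre, over which every module of finite CI-dimension has finite projective dimension. Thus $\cid_S(S\otimes_RM)=\infty$ whenever $\pd_RM=\infty$.
\end{cor}

For instance, let $R$ be a complete intersection which is not regular. Then all $R$-modules have finite CI-dimension. The ring $S$ is Gorenstein, and base change to $S$ preserves Betti numbers. Nevertheless every module of infinite projective dimension, including the residue field, acquires infinite CI-dimension over $S$.

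\subsection{Unobstructed fibres}
Obstructed fibres are necessary for this phenomenon. Let $\mathfrak B_n$ be the affine scheme of finite type over $\mathbb Z$ which parametrizes commutative algebra structures on a free module of rank $n$ with a given basis \cite{Po}. Call an $n$-dimensional algebra over a field \emph{unobstructed} if $\mathfrak B_n$ is smooth over $\mathbb Z$ at the corresponding point.

This holds when, over an algebraic closure, all local factors have embedding dimension at most $2$. Indeed, by the Hilbert--Burch theorem, their deformations are defined by the maximal minors of a matrix, and the matrix can be lifted freely. In particular all algebras of dimension $n\le3$ are unobstructed; see also \cite{Po}.

\begin{prop}\label{pos}
Let $R\to S$ be a finite flat local homomorphism with unobstructed closed fibre. If $\cid_RM<\infty$, then $\cid_S(S\otimes_RM)<\infty$.
\end{prop}

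\begin{proof}
Choose a quasi-deformation $R\to R'\leftarrow Q'$ with $Q'$ complete, such that $M'=R'\otimes_RM$ has finite projective dimension over $Q'$. The algebra $S'=S\otimes_RR'$ is classified by a morphism from $\operatorname{Spec}R'$ to the smooth locus of $\mathfrak B_n$. It therefore lifts to a finite free $Q'$-algebra $\widetilde S'$.

Localize at any maximal ideal $\mathfrak p$ of $S'$. We obtain a quasi-deformation $S\to S'_{\mathfrak p}\leftarrow\widetilde S'_{\mathfrak p}$. The module $S'_{\mathfrak p}\otimes_RM=\widetilde S'_{\mathfrak p}\otimes_{Q'}M'$ has finite projective dimension over $\widetilde S'_{\mathfrak p}$, by flatness.
\end{proof}

So finite CI-dimension ascends along finite flat local extensions of rank at most $3$. This bound is sharp.

\begin{example}
Let $k$ be any field, $R=k[y]/(y^2)$, and
$$S=R[a,b,c]/(a^2-yc,\ bc-yb,\ ab,\ ac,\ b^2,\ c^2).$$
In the multiplication table given by these equations, all triple products of $a,b,c$ are multiples of $y^2=0$. So the table is associative, and $S$ is free over $R$ on $1,a,b,c$. The fibre is $F=k[a,b,c]/(a,b,c)^2$.

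Present $R$ as $P/I$ with the single variable $y$, so that $I\cap\m_P^2=(y^2)+\m_PI$. Present $S$ as $P[[a,b,c]]/I'$, and denote the six equations by $r_{v,w}$. Let $\phi:I'\to F$ be linear. Apply $\phi$ to the identities
$$c\,r_{a,a}-a\,r_{a,c}=-y\,r_{c,c},\qquad b\,y^2=a\,r_{a,b}-b\,r_{a,a}-y\,r_{b,c}.$$
The first gives $\bar\phi(r_{a,a})=0$, and the second then gives $\bar\phi(y^2)=0$.

The derivation of \eqref{syz} now applies, with the form $\langle\ ,\ \rangle$ equal to zero and without $s$. It gives $\bar\phi(r_{v,w})=0$ for all $v,w$. So $\phi$ is small. Since $\pd_S(S\otimes_Rk)=\pd_Rk=\infty$, Lemma \ref{crit}, with the empty regular sequence, yields
$$\cid_Rk=0,\qquad\cid_S(S\otimes_Rk)=\infty .$$
\end{example}

\subsection{Applications: hypersurface sections and compositions}
We now use a system of relations which is not full, chosen so that the obstruction vanishes along a hypersurface.

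\begin{thm}\label{comp}
Over any field $k$ there are a complete Gorenstein local $k$-algebra $R$ of dimension one and elements $x,y\in\m_R$, with $x$ regular, having the following properties. Put
$$R_2=R/(x^2),\qquad R_1=R/(x),\qquad T=R/(x,y),\qquad M=R/(y).$$
\begin{enumerate}
\item The element $x$ is regular on $M$, and
$$\cid_{R_1}(M/xM)=0,\qquad\cid_RM=\infty .$$
\item We have $\pd_RR_1=1$ and $\cid_{R_1}T=0$, but $\cid_RT=\infty$.
\item The rings $R_2,R_1,T$ are artinian and Gorenstein, and
$$\cid_{R_2}R_1=0,\qquad\cid_{R_1}T=0,\qquad\cid_{R_2}T=\infty .$$
\end{enumerate}
\end{thm}

\begin{proof}
Let $Q=k[[x,y]]/(y^2)$, let $\rho$ consist of the single identity $y\cdot(xy)=0$, and put $R=S_Q(\rho)$. Thus \eqref{table} reads
$$a^2=yc,\qquad bc=xyu .$$
The ring $R$ is free over $Q$, with Gorenstein fibre $T=F$. Hence $R$ is Gorenstein of dimension one, $R_2$ and $R_1$ are artinian Gorenstein, and $x$ is regular on $R$ and on $M$. By flatness,
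\begin{equation}\label{inf}
\pd_RM=\pd_Q\bigl(Q/(y)\bigr)=\infty,\qquad \pd_RT=\pd_Qk=\infty .
\end{equation}

Modulo $x$ the relation $\rho$ becomes $y\cdot0=0$, which already holds in $k[[y]]$. Let $D$ be the free $k[[y]]$-algebra which \S\ref{construction} attaches to this identity. Then $R_1=D/(y^2)$ and $T=M/xM=D/(y)$. So $\pd_DT=1$ and $\cid_{R_1}T=0$. In the same way, $\pd_RR_1=1$ gives $\cid_{R_2}R_1=0$.

It remains to prove that the other three dimensions are infinite. Present $Q$ as $P/I$ with variables $x,y$, so that $I\cap\m_P^2=(y^2)+\m_PI$, and write $R=P'/I'$ as in \S2. Let $\phi:I'\to R_2$ be $P'$-linear. In \eqref{key} we have $g=xy^2$. Since $y^2\in I'$, applying $\phi$ gives
$$xu\,\phi(y^2)\in(a,b,y)R_2 .$$
The projection $R\to A$ induces a surjection from $R_2/(a,b,y)$ onto
$$k[x,c,u]/(x^2,c^2,cu,u^2),$$
and $xu\neq0$ in this ring. Therefore $\phi(y^2)$ is not a unit. By Lemma \ref{fibre}, applied to the reduction of $\phi$ to $F$, the map $\phi$ is small. Consequently every $P'$-linear map $I'\to R$ is small as well.

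Now apply Lemma \ref{crit} to the embedded deformations $R\to R$ and $R\to R_2$. It shows that a module of finite CI-dimension over $R$, or over $R_2$, has finite projective dimension over $R$. Together with \eqref{inf}, this completes the proof.
\end{proof}

\begin{rem}
In \cite{SW}, a local homomorphism is said to have finite CI-dimension if the completed target has finite CI-dimension over the middle ring of some Cohen factorization. The surjections $R\to T$ and $R_2\to T$ have infinite CI-dimension in this sense too.

Indeed, the middle ring is complete and flat over the source, with regular fibre and the same residue field. So it is $R[[z]]$, respectively $R_2[[z]]$, for a finite set of variables $z$, and after a translation we may assume that $z$ maps to $0$ in $T$. Use the presentation $R[[z]]=P''/I''$ with $P''=P'[[z]]$ and $I''=I'P''$. Then
$$I''\cap\m_{P''}^2=(I'\cap\m_{P'}^2)P''+\m_{P''}I'' .$$
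Restricting to $I'$ and setting $z=0$ shows that every linear map from $I''$ to $R[[z]]$ or $R_2[[z]]$ is small. As $\pd_{R[[z]]}T=\infty$, Lemma \ref{crit} applies as before.

Thus homomorphisms of finite CI-dimension are not closed under composition, even when the first one is the quotient by a regular element.
\end{rem}

\begin{rem}
In Theorems \ref{main} and \ref{comp}, each module asserted to have finite CI-dimension has finite projective dimension over a deformation of the ring itself, with no flat extension needed. Since finite virtual projective dimension \cite{Av} implies finite CI-dimension, the finiteness and infiniteness assertions of both theorems also hold for virtual projective dimension.
\end{rem}

\begin{thebibliography}{99}
\bibitem{Av} L. L. Avramov, \emph{Modules of finite virtual projective dimension}, Invent. Math. \textbf{96} (1989), 71--101.
\bibitem{AGP} L. L. Avramov, V. N. Gasharov and I. V. Peeva, \emph{Complete intersection dimension}, Publ. Math. IH\'ES \textbf{86} (1997), 67--114.
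\bibitem{AHS} L. L. Avramov, I. B. Henriques and L. M. \c{S}ega, \emph{Quasi-complete intersection homomorphisms}, Pure Appl. Math. Q. \textbf{9} (2013), 579--612.
\bibitem{E} D. Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980), 35--64.
\bibitem{Ge} M. Gerstenhaber, \emph{On the deformation of rings and algebras}, Ann. of Math. \textbf{79} (1964), 59--103.
\bibitem{Gu} T. H. Gulliksen, \emph{A change of ring theorem with applications to Poincar\'e series and intersection multiplicity}, Math. Scand. \textbf{34} (1974), 167--183.
\bibitem{I} S. Iyengar, \emph{Free summands of conormal modules and central elements in homotopy Lie algebras of local rings}, Proc. Amer. Math. Soc. \textbf{129} (2001), 1563--1572.
\bibitem{KS} A. R. Kustin and L. M. \c{S}ega, \emph{The structure of quasi-complete intersection ideals}, arXiv:1809.11094.
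\bibitem{Mat} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.
\bibitem{Po} B. Poonen, \emph{The moduli space of commutative algebras of finite rank}, J. Eur. Math. Soc. \textbf{10} (2008), 817--836.
\bibitem{SW} S. Sather-Wagstaff, \emph{Complete intersection dimensions and Foxby classes}, J. Pure Appl. Algebra \textbf{212} (2008), 2594--2611.
\end{thebibliography}
\end{document}
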